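\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}
\renewcommand{\qedsymbol}{\textbf{QED}}

\newcommand{\de}{\ \overset{d}{=}\ }
\newcommand{\f}{\varphi}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ZF}{\mathit{ZF}}
\newcommand{\Fmd}{\mathit{Fmd}_3}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ld}{\mathcal Ld_3}
\newcommand{\Lc}{\mathcal Lc_3}
\newcommand{\Lw}[1]{\mathcal Lw_3^{#1}}
\newcommand{\vc}{\vdash_c}
\newcommand{\Df}{\mathsf{Df}_3}
\newcommand{\Cl}{\mathsf{Cl}_3}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\op}[1]{\mathsf{#1}}
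\newcommand{\vv}{\mathsf{v}}
\newcommand{\es}{\langle\rangle}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Formalizing set theory without complementedness,\\
and why there is no weakest logic for it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andr\'eka and N\'emeti formalized set theory in the equational theory of
Boolean algebras with three commuting complemented closure operators, and
asked whether complementedness is needed. We show that it is not, and that
one half of each commutativity law can be omitted as well. Thus set theory
can be formalized in the propositional logic of three half-commuting S4
modalities, with no Church--Rosser axioms. This logic has G\"odel's
incompleteness property, and its free algebras are not atomic. None of the
three remaining commutativity axioms can be dropped. Idempotence, however,
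can be weakened indefinitely, and it follows that no normal sublogic of
$\mathrm{S5}^3$ is minimal among those that formalize set theory.
\end{abstract}

\section{Introduction}

Tarski showed that all of set theory can be carried out by calculating with
the equations of relation algebras \cite{TG}. These equations have no
individual variables, so a propositional calculus can host classical
mathematics. How weak can such a calculus be? Each axiom that we learn to do
without strengthens Tarski's theorem.

Tarski's tool was pairing, which lets one variable carry several values.
N\'emeti \cite{N85,N86} used it to keep all data in a single variable, leaving
two for computation, and so replaced relation algebras by $3$-dimensional
cylindric algebras. Gyenis \cite{Gy} extended parts of this work to algebras
that have substitutions but no equality. Andr\'eka and N\'emeti \cite{AN,AN13}
gave up substitutions too. They formalized set theory in $\Df$, the class of
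Boolean algebras with three commuting complemented closure operators. (A
closure operator is complemented if complements of closed elements are
closed.) To our knowledge this is the strongest result in this line so far.
They observed that commutativity cannot simply be omitted and that two such
operators are too few. They left open whether complementedness is needed
\cite[Discussion 2.1]{AN}.

We show that three closure operators suffice, provided that
\[
c_yc_xa\le c_xc_ya,\qquad c_zc_xa\le c_xc_za,\qquad c_zc_ya\le c_yc_za .
\]
The translation preserves meaning over the same definition of the ternary
predicate as in \cite{AN}. It works at once for every logic between the
logic of these algebras and $\mathrm{S5}^3$.

In modal logic, several undecidability theorems are close to ours. Maddux's
proof for three-dimensional algebras \cite{Ma} extends to the logics between
$[\mathrm{K4},\mathrm{K4},\mathrm{K4}]$ and $\mathrm{S5}^3$, see
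\cite[Chapter 8]{GKWZ}. All logics between $\mathrm K^3$ and $\mathrm{S5}^3$
are undecidable \cite{HHK}, and so is $[\mathrm{S4},\mathrm{S4}]$
\cite{GKWZ05}. These logics contain both halves of commutativity and the
Church--Rosser axioms, and the theorems do not provide meaning-preserving
translations of set theory. Kurucz \cite{Ku} showed that half of commutativity
can already force infinite frames.

The proof in \cite{AN} finds relation algebras inside $\Df$'s. It depends on
being able to undo a step along a quantifier. In our logic a step cannot be
undone, and two steps from the same point need not have a common
continuation. One useful law survives: two consecutive steps along definable
relations can be merged into one. We translate quantifiers so that each of
them passes on an arbitrary piece of data. A whole first-order tableau can
then be carried along a single path, and merging steps lets us return to a
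formula met earlier on that path.

Some ingredients are borrowed. Keeping the data in one variable is N\'emeti's
idea, and composing relations through the third dimension goes back to Tarski
and Maddux. Reading negation as ``never afterwards'' comes from the
embeddings of intuitionistic and classical logic into S4, see \cite{Fi}. The
final model construction is Hintikka's, see \cite{Sm}. We do not use the
formalization theorem of \cite{AN} or any representation theorem for relation
algebras.

Section~\ref{logic-sec} introduces the logic and states the main theorems.
Sections~\ref{comp-sec}--\ref{set-sec} prove formalizability, partial
completeness and incompleteness. Section~\ref{free-sec} treats free algebras,
and Section~\ref{weak-sec} shows that there is no weakest logic for set
theory.

\section{A weaker logical system: three half-commuting closure operators}
\label{logic-sec}

We keep the language of \cite{AN}. The set $\Fmd$ of formulas is built from
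the single atomic formula $P=P(x,y,z)$ by $\lor,\lnot,\exists x,\exists
y,\exists z$. The other connectives, including $\forall v=\lnot\exists
v\lnot$, are abbreviations. The proof system $\vc$ has the rules Modus Ponens
and Generalization and the following axioms, where $\f,\psi\in\Fmd$ and
$v\in\{x,y,z\}$. The numbering follows \cite{AN}.

\medskip\noindent
((1))\quad all propositional tautologies,\\
((2))\quad $\forall v(\f\to\psi)\to(\exists v\f\to\exists v\psi)$,\\
((3))\quad $\f\to\exists v\f$,\\
((4))\quad $\exists v\exists v\f\to\exists v\f$,\\
((7$^-$))\quad $\exists y\exists x\f\to\exists x\exists y\f$,\quad
$\exists z\exists x\f\to\exists x\exists z\f$,\quad
$\exists z\exists y\f\to\exists y\exists z\f$.
\medskip

We call this logic $\Lc$. Axiom ((5)) of \cite{AN}, additivity of $\exists v$,
is derivable in it. The logic $\Ld$ of \cite{AN} is obtained by adding the
converses of ((7$^-$)) and the complementedness axiom

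\medskip\noindent
((6))\quad $\exists v\lnot\exists v\f\to\lnot\exists v\f$.
\medskip

In general, a \emph{logic} is a subset $L$ of $\Fmd$ that contains ((1)),
((2)) and is closed under the two rules and under substituting formulas for
$P$. We write $T\vdash_L\f$ if $\f$ follows from $T\cup L$ by the two rules. A
logic is \emph{sound} if its members are valid in first-order logic. For $n\ge
1$, let $\Lw n$ be the least logic containing ((7$^-$)) and

\medskip\noindent
((4$_n$))\quad $(\exists v)^{n+1}\f\to\f\lor\exists v\f\lor\dots\lor(\exists
v)^n\f$.
\medskip

In \emph{modal form}, $P$ is a propositional letter and the quantifiers are
diamonds. Logics are then normal trimodal logics, and the sound ones are
those contained in $\mathrm{S5}^3$. A Kripke model is a set with three
relations $R_x,R_y,R_z$ and a subset interpreting $P$. Write $R;S$ for ``first
$R$, then $S$''. Axioms ((7$^-$)) correspond to
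\begin{equation}\label{half}
R_y;R_x\subseteq R_x;R_y,\qquad R_z;R_x\subseteq R_x;R_z,\qquad
R_z;R_y\subseteq R_y;R_z .
\end{equation}
All the axioms above are (equivalent to) Sahlqvist formulas, so the logics
they axiomatize are complete for the corresponding frames
\cite[Chapter 4]{BRV}. Thus $\Lc$ is the logic of three preorders satisfying
(\ref{half}). Likewise, $\Lw n$ is the logic of three relations satisfying
(\ref{half}) and $R_v^{n+1}\subseteq R_v^0\cup\dots\cup R_v^n$. Hence
\[
\Ld\supsetneq\Lc\supsetneq\Lw1\supsetneq\Lw2\supsetneq\cdots ,
\]
where strictness is seen by taking $R_x$ to be a finite chain or path and
$R_y,R_z$ to be the identity.

In \emph{equational form}, $\Lc$ is the theory of the class $\Cl$ of Boolean
algebras with three additive closure operators $c_x,c_y,c_z$ that preserve $0$
and satisfy the three inequalities in the introduction.

We turn to the theorems. Let $\LL_\omega$ be the first-order language of set
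theory. As in \cite{AN}, the two languages are connected by the definition
\[
\Delta\de\forall xyz\,[P(x,y,z)\lr(x=y=z\ \lor\ x\in y)].
\]

\begin{thm}\label{main-t}{\sf (Formalizability of set theory in $\Lc$)}
There are a finite $Z\subseteq\ZF$, a formula $\Ax\in\Fmd$ and a recursive map
$\Tr$ from the sentences of $\LL_\omega$ into $\Fmd$ with the following
properties. Here $\f,\psi$ are any sentences and $T$ is any set of sentences
of $\LL_\omega$.
\begin{itemize}
\item[(i)] For every sound logic $L\supseteq\Lc$,
\[ Z+T\models\f\quad\text{iff}\quad\Tr(T)\vdash_L\Tr(\f). \]
In particular, $\ZF\models\f$ iff $\Tr(\ZF)\vc\Tr(\f)$.
\item[(ii)] $Z+\Delta\models\f\lr\Tr(\f)$, and $Z+\Delta\models\Ax$.
\item[(iii)] The following are provable in $\Lc$:
\begin{gather*}
\Tr(\f\land\psi)\lr(\Tr\f\land\Tr\psi),\qquad
\Tr(\f\to\psi)\to(\Tr\f\to\Tr\psi),\\
\Ax\to(\Tr(\lnot\f)\to\lnot\Tr\f).
\end{gather*}
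\end{itemize}
\end{thm}

Theorem 2.1 of \cite{AN} is the case $L=\Ld$, $T=\ZF$ of (i) and (ii). Item
(iii) is the Boolean preservation proved in \cite[Section 5]{AN}. Note that
$T$ may be empty in (i), so the missing logical axioms are not being supplied
through an infinite list of premises.

The next theorem says that $\vc$ is complete on a recursive set of formulas
into which all of first-order logic can be translated.

\begin{thm}\label{comp-t}{\sf (Partial completeness theorem for $\Lc$)}
Let $\LL$ be the first-order language with countably many relation symbols of
each finite arity. There is a recursive map $\tr$ from its sentences into
$\Fmd$, with recursive range, such that for every set $T\cup\{\f\}$ of
$\LL$-sentences and every sound logic $L\supseteq\Lc$,
\[
T\models\f\quad\text{iff}\quad\tr(T)\vdash_L\tr(\f)
\quad\text{iff}\quad\tr(T)\models\tr(\f).
\]
\end{thm}

\begin{thm}\label{incomp-t}{\sf (G\"odel style incompleteness theorem for
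$\Lc$)} Let $L\supseteq\Lc$ be a sound logic. Then $\Ax$ is consistent in $L$,
and no recursive set separates $\{\psi:\Ax\vdash_L\psi\}$ from
$\{\psi:\Ax\vdash_L\lnot\psi\}$. If $L$ and $T\ni\Ax$ are recursively
enumerable and $T$ is consistent in $L$, then for some sentence $\f$ of set
theory neither $\Tr(\f)$ nor $\lnot\Tr(\f)$ is provable from $T$.
\end{thm}

How much further can one go? Say that a sound logic $L$ \emph{formalizes set
theory} if there are a finite $Z'\subseteq\ZF$ and a recursive map $t$ such
that, for all sentences $\f$ of $\LL_\omega$,
\[
Z'+\Delta\models\f\lr t(\f),\qquad\text{and}\qquad
Z'\models\f\ \text{ implies }\ t(\f)\in L .
\]

\begin{thm}\label{weak-t}{\sf (There is no weakest logic for set theory)}
\begin{itemize}
\item[(i)] For each $n\ge1$, Theorems \ref{main-t}--\ref{incomp-t} hold with
$\Lw n$ in place of $\Lc$, with $\Ax,\Tr,\tr$ depending on $n$.
\item[(ii)] Every logic that formalizes set theory properly contains another
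logic that does so.
\item[(iii)] If one of the three schemes in {\rm((7$^-$))} is omitted from
$\Lc$, the resulting logic does not formalize set theory. This remains so if
{\rm((6))} and the converses of the other two schemes are added.
\end{itemize}
\end{thm}

\begin{discussion}
Our finite fragment $Z$ uses recursion on $\omega$. The intermediate
Theorem~5.4 of \cite{AN} needs only a pairing axiom, and we do not claim that
refinement for $\Lc$. We also leave open whether two closure operators suffice
when they are not required to be complemented.
\end{discussion}

\section{Finding relation composition in $\Lc$}\label{comp-sec}

Let $\LL_3$ be the three-variable fragment of $\LL_\omega$. We use Tarski's
reduction to three variables in the following form; see \cite[Chapter 4]{TG}
and \cite[Section 5]{AN}.

\begin{lem}[Tarski]\label{tarski}
There are a sentence $\pi$ of $\LL_3$, provable in $\ZF$, and a recursive map
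$f$ with the following property. If the free variables of
$\theta\in\LL_\omega$ are among the first two variables, then $f\theta$ is a
formula of $\LL_3$ with no new free variables, and $\pi\models\theta\lr
f\theta$.
\end{lem}

\begin{lem}\label{flat}
If $\theta\in\LL_\omega$ has at most two free variables, and these are among
$x,y,z$, then there is $\theta^\flat\in\Fmd$ with
$\ZF+\Delta\models\theta\lr\theta^\flat$.
\end{lem}

\begin{proof}
By Lemma~\ref{tarski} and a permutation of variables, we may assume that
$\theta$ uses only $x,y,z$. So it is enough to treat atomic formulas, which is
done as in \cite{AN}. A model of $\ZF$ has more than one element, and no set
belongs to itself. Hence, under $\Delta$, the formula $\forall zP$ defines
$x\in y$, and $P\land\lnot\forall zP$ defines $x=y=z$. Existentially
quantifying one variable gives equality of the other two. The remaining atomic
formulas arise from $x\in y$ by replacing one variable $v$ at a time by
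another one $v'$, and this is expressed by $\exists v(v=v'\land\cdots)$.
\end{proof}

The construction in this section has two parameters, to be fixed in
Definition~\ref{param-d}. The first is a finite set $\mathcal F$ of formulas
$\rho(a,b)$ of $\LL_\omega$, thought of as binary relations and including
$a=b$. The second is a finite set $\mathcal U$ of formulas $U(a)$. An
\emph{assertion} is a Boolean combination of members of $\mathcal U$.

Let $\Theta$ consist of the formulas $\rho(v,v')$ and $U(v)$, where
$\rho\in\mathcal F$, $U\in\mathcal U$, and $v,v'\in\{x,y,z\}$ are distinct. Fix
$\theta^\flat$ for each $\theta\in\Theta$, and extend $\flat$ to Boolean
combinations by letting it commute with the connectives. Put
$D\de(x=y)^\flat\land(y=z)^\flat$.

\begin{defn}[the local axiom]
$\Loc$ is the conjunction of the following finitely many formulas.
\begin{itemize}
\item[(A1)] All disjunctions, without repetitions, of formulas $\theta^\flat$
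and $\lnot\theta^\flat$ ($\theta\in\Theta$) that follow from $\ZF+\Delta$.
\item[(A2)] $\theta^\flat\to\forall v\,\theta^\flat$ and
$\lnot\theta^\flat\to\forall v\lnot\theta^\flat$, for $\theta\in\Theta$ and
$v$ not free in $\theta$.
\item[(A3)] $\exists x(\rho(z,x)^\flat\land\exists y\exists zD)$, for each
$\rho\in\mathcal F$ with $\ZF\vdash\forall a\exists b\,\rho(a,b)$.
\end{itemize}
\end{defn}

Clearly $\ZF+\Delta\models\Loc$. By conjunctive normal form, (A1)
tautologically implies $\theta^\flat$ for every Boolean combination $\theta$
of members of $\Theta$ that is provable in $\ZF$.

\begin{defn}[states and steps]
A \emph{$\Loc$-model} is a Kripke model whose relations are preorders
satisfying (\ref{half}), and in which $\Loc$ is true at every point. A
\emph{state} is a point at which $D$ is true. A state \emph{satisfies} an
assertion $A$ if $A(z)^\flat$ is true at it. For states $w,w'$ and
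$\rho\in\mathcal F$, write $w\step\rho w'$ if there are points $p,q$ with
\[
w\,R_x\,p\,R_y\,q\,R_z\,w'\qquad\text{and}\qquad p\models\rho(z,x)^\flat .
\]
\end{defn}

Intuitively, a state is a triple $(a,a,a)$. A $\rho$-step writes some $b$ with
$\rho(a,b)$ into $x$ and then copies it into $y$ and $z$. The next theorem is
all that we shall need to know about steps.

\begin{thm}\label{step-t}
Every $\Loc$-model has a state. Moreover, the following hold for
$\rho,\sigma,\tau\in\mathcal F$, assertions $A,B$ and states $w,w',w''$.
\begin{itemize}
\item[(i)] If $\ZF\vdash\rho;\sigma\subseteq\tau$ and $w\step\rho
w'\step\sigma w''$, then $w\step\tau w''$.
\item[(ii)] If $\ZF\vdash\forall a\,\rho(a,a)$, then $w\step\rho w$.
\item[(iii)] If $\ZF\vdash\forall a\exists b\,\rho(a,b)$, then $w\step\rho u$
for some state $u$.
\item[(iv)] If $\ZF\vdash A(a)\land\rho(a,b)\to B(b)$, $w$ satisfies $A$ and
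$w\step\rho w'$, then $w'$ satisfies $B$.
\end{itemize}
\end{thm}

\begin{proof}
We omit the sign $\flat$. By (A2), if $v$ is not free in $\theta\in\Theta$,
then $\theta$ has the same truth value at both ends of an $R_v$-edge.

(i) Let $w\,R_x\,p\,R_y\,q\,R_z\,w'\,R_x\,p'\,R_y\,q'\,R_z\,w''$, with
$\rho(z,x)$ true at $p$ and $\sigma(z,x)$ true at $p'$. The point $q$ gets
$\rho(z,x)$ from $p$ and $x=y$ from $w'$. So $\rho(z,y)$ is true at $q$, by
(A1). The point $p'$ gets $y=z$ from $w'$, so $\sigma(y,x)$ is true at $p'$.

By (\ref{half}) there is $r$ with $q\,R_x\,r\,R_z\,p'$. It gets $\rho(z,y)$
from $q$ and $\sigma(y,x)$ from $p'$. Hence $\tau(z,x)$ is true at $r$, by
(A1). Applying (\ref{half}) to $p\,R_y\,q\,R_x\,r$, we find $r'$ with
$p\,R_x\,r'\,R_y\,r$, and $\tau(z,x)$ is true at $r'$ too. Now $w\,R_x\,r'$ by
transitivity. Finally, $(r',w'')$ belongs to $R_y;R_z;R_y;R_z$, which is
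contained in $R_y;R_z$ by (\ref{half}) and transitivity. Thus $w\step\tau
w''$.

(ii) By $D$ and (A1), $\rho(z,x)$ is true at $w$. Take $p=q=w$.

(iii) This is (A3). The instance of (A3) for equality also shows that states
exist.

(iv) Let $p,q$ witness the step. Then $A(z)$ is true at $p$, hence so is
$B(x)$, by (A1). So $B(x)$ is true at $q$ and at $w'$. By $D$ and (A1), $B(z)$
is true at $w'$.
\end{proof}

By (i) and (ii), with equality for $\sigma$, every $\rho$-step is a
$\tau$-step when $\ZF\vdash\rho\subseteq\tau$. Applied to negations, (iv) also
carries assertions backwards along a step. We do not claim that a function
yields a unique step, or that a $(\rho;\sigma)$-step can be split in two.

\section{Finding first-order models in $\Loc$-models}\label{model-sec}

We now choose $\mathcal F$ and $\mathcal U$ so that a first-order tableau can
be run inside any $\Loc$-model. The first two definitions take place in $\ZF$.

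\begin{defn}[reading sets as data]
If $a$ is an ordered pair, $a/0$ and $a/1$ are its components; otherwise both
are $\emptyset$. An \emph{address} is a finite binary word. We put $a/\es=a$
and $a/\alpha i=(a/\alpha)/i$. Triples are coded as
$\tup{a,b,c}=\tup{a,\tup{b,c}}$, and we write $a[0],a[1],a[2]$ for
$a/0,a/10,a/11$. In this way any set can be read as a pair or as a triple.
Patterns such as $\tup{k,l,c}$ on the left of a definition are read in this
way, so all functions below are total.

The \emph{entries} of $a$ are the sets $a/1^m0$ for $m\in\omega$. Let
$\num(a)$ be the least $m$ with $a/1^m0=\emptyset$. It exists because
components have lower rank than pairs. Put $a^+=\tup{\{\emptyset\},a}$, so
that $\num(a^+)=\num(a)+1$.

The letters $I,J$ range over subsets of $\{0,1,2\}$ with at most one element.
We write $e\sim_Ie'$ if $e[i]=e'[i]$ for all $i\in\{0,1,2\}\setminus I$. The
triple $e[I:=b]$ has $b$ at the position in $I$, if any, and $e[i]$ at the
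other positions $i$.
\end{defn}

A \emph{node} is a set read as $\tup{e,r,m}$. Here $e$ is an evaluation of
three variables, $r$ is a message received and $m$ is a message to be sent. A
\emph{record} $\tup{b,\sigma}$ consists of a node $b$ and a triple $\sigma$ of
names for its three values. A \emph{ledger} $\tup{k,l,c}$ consists of a
counter for names, a list of records and a cursor. The first record of a
ledger is at address $100$ and its node at $1000$. The second record is at
$1010$ and its node at $10100$.

\begin{defn}[operations on nodes and ledgers]
\leavevmode
\begin{itemize}
\item[(a)] $\tup{e,r,m}\,Q_I\,\tup{e',r',m'}$ iff $e\sim_Ie'$ and $r'=m$.

\item[(b)] A ledger $\tup{k,l,c}$ is \emph{good} if there is a function $G$ on
$\omega$, with $G(0)=\emptyset$, such that for every entry
$\tup{\tup{e,r,m},\sigma}$ of $l$ or of $c$ and every $i<3$,
\[
\num(\sigma[i])\le\num(k)\qquad\text{and}\qquad e[i]=G(\num(\sigma[i])).
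\]

\item[(c)] $\op{Start}(b)=\tup{\emptyset^{+++},\
\tup{\tup{b,\tup{\emptyset^+,\emptyset^{++},\emptyset^{+++}}},\emptyset},\
\emptyset}$,\\
$\op{Rewind}\tup{k,l,c}=\tup{k,l,l}$,\quad
$\op{Next}\tup{k,l,c}=\tup{k,l,c/1}$,\\
$\op{Fetch}\tup{k,l,c}=\tup{k,\tup{c/0,l},c}$,\quad
$\op{Pair}_{\alpha,\beta}(a)=\tup{a/\alpha,a/\beta}$.

\item[(d)] Fix $I$ and $j<3$; we suppress them in the notation. Let the first
two records of the ledger $a$ be $\tup{\tup{e,r,m},\sigma}$ and
$\tup{\tup{e',r',m'},\sigma'}$. Put
\[
\hat e(a)=e[I:=e'[j]],\qquad\hat\sigma(a)=\sigma[I:=\sigma'[j]],\qquad
\op{Ask}(a)=\tup{\hat e(a),m,a}.
\]
For $\delta\in\{10,11\}$, let $\op{Ready}_{J,\delta}(b)$ say that $b/\delta$
is good and $b/0\sim_J\hat e(b/\delta)$. Reading $b/\delta$ as $\tup{k,l,c}$,
put
\[
\op{File}_{J,\delta}(b)=\tup{k^+,\
\tup{\tup{b,\ \hat\sigma(b/\delta)[J:=k^+]},\,l},\ \emptyset}.
\]
\end{itemize}
\end{defn}

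Thus $\op{Ask}$ instantiates a variable of the first node with a value of the
second, and puts the whole ledger into the outgoing message. The operation
$\op{File}$ recovers the ledger and adds a record, using a new name for the
variable in $J$. The following facts are provable in $\ZF$.
\begin{itemize}
\item[(F1)] $\op{Start}(b)$ is good, and $\op{Rewind},\op{Next},\op{Fetch}$
take good ledgers to good ones.
\item[(F2)] $(a/1000)\ Q_I\ \op{Ask}(a)$.
\item[(F3)] If $a$ is good, then $\op{Ready}_{\emptyset,11}(\op{Ask}(a))$. If
$\op{Ready}_{\emptyset,11}(b)$ and $b\,Q_J\,b'$, then
$\op{Ready}_{J,10}(b')$.
\item[(F4)] If $\op{Ready}_{J,\delta}(b)$, then $\op{File}_{J,\delta}(b)$ is
good.
\end{itemize}
For $\op{Start}$, take $G(i+1)=(b/0)[i]$ for $i<3$. The entry $\emptyset$ is
always harmless, since $G(0)=\emptyset$. The other three operations in (F1)
create no new entries. Facts (F2) and (F3) are immediate. For (F4), take $G$
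witnessing that $b/\delta$ is good; if $J=\{i\}$, change its value at
$\num(k)+1$ to $(b/0)[i]$.

We write the variables of $\LL_3$ as $\vv_0,\vv_1,\vv_2$. A \emph{literal} is
an atomic formula of $\LL_3$ or the negation of one.

\begin{defn}[fixing the parameters]\label{param-d}
Let $H$ be the set of addresses of length at most $12$, and let
$E(\alpha,\beta)$ be the relation $a/\alpha=b/\beta$.

The set $\mathcal F$ consists of the $E(\alpha,\beta)$ for addresses of length
at most $13$, the $Q_I$, and the graphs of all the functions
$\op{Start}$, $\op{Rewind}$, $\op{Next}$, $\op{Fetch}$, $\op{Ask}$, $\op{File}_{J,\delta}$
and $\op{Pair}_{\alpha,\beta}$ ($\alpha,\beta\in H$).

The set $\mathcal U$ consists of ``$a$ is good'', all the
$\op{Ready}_{J,\delta}(a)$, and, for $\alpha,\beta\in H$ and atomic
$\lambda\in\LL_3$, the formulas
\[
a/\alpha=\emptyset,\qquad\num(a/\alpha)=\num(a/\beta),\qquad
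\text{``$\lambda$ holds at the node $a/\alpha$''}.
\]
The last one means that $\lambda$ holds when each $\vv_i$ has the value
$(a/\alpha0)[i]$.
\end{defn}

Write $N_\emptyset\chi$ for $\lnot\chi$ and $N_{\{i\}}\chi$ for
$\lnot\exists\vv_i\chi$. A \emph{normal formula} is one built from literals by
$\land$ and the $N_I$. Every formula of $\LL_3$ can be effectively put into
this form. A normal formula is a conjunction of \emph{factors}, each of which
is a literal or begins with some $N_J$.

\begin{defn}[translation of normal formulas]
For a literal $\lambda$, let $\lambda^*$ be $A(z)^\flat$, where $A$ is the
assertion that $\lambda$ holds at the node $a$. Further,
\[
(\chi\land\theta)^*\de\chi^*\land\theta^*,\qquad
(N_I\chi)^*\de\forall x\big(Q_I(z,x)^\flat\to\forall y\forall
z(D\to\lnot\chi^*)\big).
\]
\end{defn}

So $(N_I\chi)^*$ is true at a state iff no $Q_I$-step leads from it to a state
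where $\chi^*$ is true. By a \emph{weak structure} we mean a nonempty set with
two arbitrary binary relations interpreting $\in$ and $=$. The following
theorem is the main step of the paper.

\begin{thm}\label{model-t}
If $\chi$ is normal and $\chi^*$ is true at a state of a $\Loc$-model, then
$\chi$ is satisfiable in a weak structure.
\end{thm}

Fix a $\Loc$-model for the rest of the section. Its states are not sets, and a
state satisfies or fails only finitely many basic assertions. To keep track of
an unbounded amount of data, we attach finite trees to states from the outside.

\begin{defn}[descriptions]
A \emph{place} is a pair $(w,\alpha)$ of a state and an address in $H$. Write
$(u,\gamma)\preceq(w,\alpha)$ if $u\step{E(\gamma,\alpha)}w$. This is a
preorder, by Theorem~\ref{step-t}(i),(ii).

\emph{Descriptions} are built by pairing from the symbols $*,\mathbf0,\mathbf1$
and from normal formulas. We define $(w,\alpha)\Vdash t$ by recursion on $t$.
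\begin{itemize}
\item $(w,\alpha)\Vdash *$ always.
\item $(w,\alpha)\Vdash\mathbf0$ iff $w$ satisfies $a/\alpha=\emptyset$, and
$(w,\alpha)\Vdash\mathbf1$ iff it does not.
\item $(w,\alpha)\Vdash\chi$ iff $(u,\es)\preceq(w,\alpha)$ for some state $u$
at which $\chi^*$ is true.
\item $(w,\alpha)\Vdash\tup{t_0,t_1}$ iff for each $i<2$ there is a place
$(u,\gamma)\Vdash t_i$ with $u\step{E(\gamma,\alpha i)}w$.
\end{itemize}
Natural numbers are described by $\ul0=\tup{\mathbf0,*}$ and
$\ul{n+1}=\tup{\mathbf1,\ul n}$.
\end{defn}

\begin{lem}\label{desc-l}
Let $\alpha,\beta\in H$.
\begin{itemize}
\item[(i)] If $(w,\alpha)\Vdash t$ and $(w,\alpha)\preceq(w',\beta)$, then
$(w',\beta)\Vdash t$. This applies, in particular, if $w\step\rho w'$ and
$\ZF\vdash\rho\subseteq E(\alpha,\beta)$.
\item[(ii)] If $|\alpha|<12$, then $(w,\alpha)\Vdash\tup{t_0,t_1}$ iff
$(w,\alpha0)\Vdash t_0$ and $(w,\alpha1)\Vdash t_1$.
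\item[(iii)] If $(w,\alpha)\Vdash\ul n$ and $(w,\beta)\Vdash\ul n$, then $w$
satisfies $\num(a/\alpha)=\num(a/\beta)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $\mathbf0$ and $\mathbf1$ use Theorem~\ref{step-t}(iv). For a formula
use transitivity of $\preceq$. For a pair use Theorem~\ref{step-t}(i) with the
provable inclusion $E(\gamma,\alpha i);E(\alpha,\beta)\subseteq E(\gamma,\beta
i)$.

(ii) Here $(w,\alpha i)$ is a place, and the definition asks for some
$(u,\gamma)\preceq(w,\alpha i)$ with $(u,\gamma)\Vdash t_i$. By (i) and
reflexivity, this is equivalent to $(w,\alpha i)\Vdash t_i$.

(iii) We use induction on $n$, for all $w,\alpha,\beta$ at once. Take a
$\op{Pair}_{\alpha,\beta}$-step from $w$ to some $w'$. By (i), both $(w',0)$
and $(w',1)$ have the description $\ul n$. If $n=0$, then by (ii) $w'$
satisfies $a/00=\emptyset$ and $a/10=\emptyset$. If $n>0$, then $w'$ satisfies
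$a/00\ne\emptyset$ and $a/10\ne\emptyset$, and both $(w',01)$ and $(w',11)$
have the description $\ul{n-1}$. By the induction hypothesis, $w'$ then
satisfies $\num(a/01)=\num(a/11)$. In either case $w'$ satisfies
$\num(a/0)=\num(a/1)$, by (A1). Carry this back to $w$ by
Theorem~\ref{step-t}(iv).
\end{proof}

Parts (i) and (ii) let us compute with descriptions. Suppose that a function
in $\mathcal F$ assembles its value, by pairing, from parts $a/\alpha$ of its
argument and from $\emptyset$ and $\{\emptyset\}$. After a step along it, the
new state is described by the same assembly of the old descriptions. Indeed,
we take the old description apart by (ii), move the pieces by (i), and put
them together by (ii). Theorem~\ref{step-t}(iv) gives the description $\ul0$
for $\emptyset$ and $\mathbf1$ for $\{\emptyset\}$. The addresses needed for
this below have length at most $10$, however large the descriptions are.

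A \emph{branch} is a finite list $\Gamma$ of pairs $(\chi,s)$, where $\chi$ is
a normal formula and $s\in\omega^3$. Its description $\ul\Gamma$ is $*$ if the
list is empty, and
\[
\ul{(\chi,s)^\frown\Gamma}\de
\big\langle\tup{\chi,\tup{\ul{s(0)},\ul{s(1)},\ul{s(2)}}},\ \ul\Gamma\big\rangle .
\]
A state $w$ \emph{realizes} $\Gamma$ if it satisfies ``$a$ is good'' and
$(w,\es)\Vdash\tup{\ul k,\ul\Gamma,*}$ for some $k\in\omega$. The
\emph{parameters} of $\Gamma$ are the numbers $s(i)$ occurring in it. We say
that $\Gamma$ \emph{affirms} $(\eta,s)$ if $\eta$ is a factor of $\chi$ for
some member $(\chi,s)$.

The \emph{opposite} of a factor $N_J\theta$ is $(J,\theta)$. The opposite of a
literal is $(\emptyset,\theta)$, where $\theta$ is the complementary literal.
In both cases, the factor is false under an evaluation $s$ iff $\theta$ is
true under some $s'\sim_Js$.

\begin{lem}\label{branch-l}
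\leavevmode
\begin{itemize}
\item[(i)] If $\chi^*$ is true at a state, then the branch with the single
member $(\chi,(1,2,3))$ is realized.
\item[(ii)] If $\Gamma$ is realized and $(\chi,s)$ is a member of it, then
$(\chi,s)^\frown\Gamma$ is realized.
\item[(iii)] A realized branch does not affirm both $(\vv_i\,S\,\vv_j,\ s)$
and $(\lnot\,\vv_{i'}\,S\,\vv_{j'},\ s')$, where $S$ is $\in$ or $=$,
$s(i)=s'(i')$ and $s(j)=s'(j')$.
\item[(iv)] Suppose that $\Gamma$ is realized and affirms $(N_I\chi,s)$. Let
$s'\sim_Is$ be a triple of parameters of $\Gamma$. Then some realized branch
contains all members of $\Gamma$ and a pair $(\theta,s'')$, where $(J,\theta)$
is the opposite of a factor of $\chi$ and $s''\sim_Js'$.
\end{itemize}
\end{lem}

\begin{proof}
Steps along functions always exist, by Theorem~\ref{step-t}(iii). Facts (F1),
(F3) and (F4) are applied through Theorem~\ref{step-t}(iv).

(i) If $\chi^*$ is true at $w$, then $(w,\es)\Vdash\chi$. Take a
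$\op{Start}$-step and use (F1).

(ii) Let $(\chi,s)$ be the $m$-th member. Starting from a state that realizes
$\Gamma$, take a $\op{Rewind}$-step, then $m-1$ $\op{Next}$-steps, then a
$\op{Fetch}$-step. Before the last step, the cursor is described by the part
of $\Gamma$ that begins with $(\chi,s)$. So the list has the required
description after it. Goodness is kept by (F1).

(iii) Suppose that it does. By (ii), we may assume that the two literals are
factors of the first and the second member, respectively. Let $w$ realize the
branch. The place $(w,1000)$ is described by the first formula. So there is a
state $u$ with $(u,\es)\preceq(w,1000)$ at which $(\vv_i\,S\,\vv_j)^*$ is
true. By Theorem~\ref{step-t}(iv), $w$ satisfies the assertion that
$\vv_i\,S\,\vv_j$ holds at the node $a/1000$. Likewise, it satisfies the
assertion that $\vv_{i'}\,S\,\vv_{j'}$ fails at the node $a/10100$.

Write $\sigma=a/1001$ and $\sigma'=a/10101$. By Lemma~\ref{desc-l}(iii), $w$
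satisfies $\num(\sigma[i])=\num(\sigma'[i'])$ and
$\num(\sigma[j])=\num(\sigma'[j'])$. But $\ZF$ proves that in a good ledger,
names with equal numbers have equal values. So these four assertions together
with goodness are refutable in $\ZF$, contrary to (A1).

(iv) By (ii), we may assume that the first member of $\Gamma$ is $(\chi_1,s)$,
with $N_I\chi$ a factor of $\chi_1$. If $I=\{i\}$, we may also assume that the
second member $(\chi_2,s_2)$ has $s_2(j)=s'(i)$ for some $j$. If
$I=\emptyset$, put $j=0$. We use the operations belonging to $I$ and $j$.

Let $w$ realize $\Gamma$, with $(w,\es)\Vdash\tup{\ul k,\ul\Gamma,*}$, and
take a step $w\step{\op{Ask}}u$. Since $(w,1000)\Vdash\chi_1$, there is a
state $w_0$ at which $\chi_1^*$ is true, with $w_0\step{E(\es,1000)}w$. By
(F2) and Theorem~\ref{step-t}(i), these two steps merge into
\[
w_0\step{Q_I}u .
\]
As $(N_I\chi)^*$ is true at $w_0$, the formula $\chi^*$ is false at $u$. So
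$\eta^*$ is false at $u$ for some factor $\eta$ of $\chi$. Let $(J,\theta)$ be
its opposite. Also, $u$ satisfies $\op{Ready}_{\emptyset,11}$ by (F3), and
$(w,\es)\preceq(u,11)$.

If $\eta$ is a literal, put $u'=u$ and $\delta=11$. If $\eta=N_J\theta$, choose
$u'$ with $u\step{Q_J}u'$ at which $\theta^*$ is true, and put $\delta=10$. In
the second case $(u,11)\preceq(u',10)$, because $Q_J\subseteq E(11,10)$, and
(F3) applies again. So in both cases
\[
u'\text{ satisfies }\op{Ready}_{J,\delta},\qquad(u',\es)\Vdash\theta,\qquad
(u',\delta)\Vdash\tup{\ul k,\ul\Gamma,*}.
\]

Take a $\op{File}_{J,\delta}$-step from $u'$ to some $w'$. By (F4), $w'$
satisfies ``$a$ is good''. The three components of $\hat\sigma(b/\delta)$ are
parts of the argument $b$, and at $u'$ they are described by
$\ul{s'(0)},\ul{s'(1)},\ul{s'(2)}$. Hence, with $s''=s'[J:=k+1]$,
Lemma~\ref{desc-l} gives
\[
(w',\es)\Vdash\tup{\ul{k+1},\ \ul{(\theta,s'')^\frown\Gamma},\ *}.
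\]
Thus $w'$ realizes the required branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model-t}]
List all triples $(N_I\chi',s,s')$, with $\chi'$ normal and $s,s'\in\omega^3$,
so that each occurs infinitely often. Start with the branch of
Lemma~\ref{branch-l}(i). Go through the list, applying
Lemma~\ref{branch-l}(iv) whenever its hypotheses hold. Let $\Gamma_\infty$ be
the set of all members of the resulting branches, and let $M$ be the set of
their parameters. For $S$ either $\in$ or $=$, let $S$ hold of $(m,n)$ in $M$
iff some $(\vv_i\,S\,\vv_j,\ s)$ with $s(i)=m$ and $s(j)=n$ is affirmed.

We show that $\psi$ is true in $M$ under $s$ for every
$(\psi,s)\in\Gamma_\infty$, by induction on the number of signs $\land$ and
$N_I$ in $\psi$. Consider a factor of $\psi$. If it is atomic, it is true by
definition. If it is a negated atomic formula, it is true by
Lemma~\ref{branch-l}(iii). Suppose that it is $N_I\chi'$, and let $s'\sim_Is$
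be in $M^3$. At some stage we added $(\theta,s'')$ with $s''\sim_Js'$, where
$(J,\theta)$ is the opposite of a factor of $\chi'$. By the induction
hypothesis, $\theta$ is true under $s''$. So that factor, and hence $\chi'$,
is false under $s'$. Thus $N_I\chi'$ is true under $s$.

In particular, $\chi$ is true under $(1,2,3)$.
\end{proof}

\section{Formalizing set theory in $\Lc$}\label{set-sec}

Write $\Box\psi$ for $\forall x\forall y\forall z\,\psi$. For a normal
sentence $\psi$, put
\[
\h(\psi)\de\Box(D\to\lnot(N_\emptyset\psi)^*).
\]

\begin{lem}\label{h-l}
Let $\psi_1,\dots,\psi_m,\psi$ be normal sentences, $m\ge1$, and let
$\gamma=\Box\Loc\land\h\psi_1\land\dots\land\h\psi_m$.
\begin{itemize}
\item[(i)] If $\psi$ holds in every weak structure satisfying all the
$\psi_i$, then $\vc\gamma\to\h\psi$.
\item[(ii)] If no weak structure satisfies all the $\psi_i$, then
$\vc\lnot\gamma$.
\end{itemize}
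\end{lem}

\begin{proof}
We use Kripke completeness. Suppose that $\gamma$ is true at a point $p$ of a
Kripke model for $\Lc$. The relation $R=R_x;R_y;R_z$ is reflexive and contains
each $R_v$. It is transitive, since (\ref{half}) allows us to sort any product
of the three preorders. So the $R$-successors of $p$ form a generated
submodel, and it is a $\Loc$-model. No state of it makes
$(N_\emptyset\psi_i)^*$ true. Hence every state makes $\chi^*$ true, where
$\chi=\bigwedge_iN_\emptyset N_\emptyset\psi_i$.

Since there is a state, Theorem~\ref{model-t} shows that the $\psi_i$ hold
together in a weak structure. This proves (ii). If $\h\psi$ is false at $p$,
then some state makes $(\chi\land N_\emptyset\psi)^*$ true. Then $\psi$ fails
in a weak structure satisfying the $\psi_i$, which proves (i).
\end{proof}

By compactness, we can choose a finite $Z\subseteq\ZF$ with the following
properties.
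\begin{itemize}
\item $Z+\Delta$ implies $\Loc$ and $\theta\lr\theta^\flat$ for all
$\theta\in\Theta$.
\item $Z$ implies $\pi$, that $a/0$ and $a/1$ are functions, and that for all
$a,b,I$ there is $a'$ with $a\,Q_I\,a'$ and $(a'/0)[i]=b$ for $i\in I$.
\item $Z$ interprets Robinson's arithmetic.
\end{itemize}
By the reflection theorem, $Z$ holds in $V_\kappa$ for arbitrarily large limit
ordinals $\kappa$. By the last property and the G\"odel--Rosser theorem,
\begin{equation}\label{insep}
\text{no recursive set separates }\{\f:Z\models\f\}\text{ from }
\{\f:Z\models\lnot\f\}.
\end{equation}

Consider a first-order model of $Z+\Delta$. We claim that $\chi^*$ holds under
an evaluation $(a,b,c)$ of $x,y,z$ iff $\chi$ holds at the node $c$. For
literals and conjunctions this is clear. The formula $(N_I\chi)^*$ says that
$\chi^*$ fails under $(c',c',c')$ whenever $c\,Q_I\,c'$. The evaluations of
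these nodes $c'$ are exactly those that agree with the evaluation of $c$
outside $I$. The claim follows by induction, and it gives
\begin{equation}\label{meaning}
Z+\Delta\models\psi\lr\h(\psi)\qquad\text{for every normal sentence }\psi .
\end{equation}

\begin{defn}[the translation]
We take the values of the map $f$ of Lemma~\ref{tarski} to be in normal form.
Let $\zeta$ be a normal form of the conjunction of $\pi$, $f(\bigwedge Z)$ and
the three-variable sentence saying that $=$ is an equivalence relation
compatible with $\in$. Put
\[
\Ax\de\Box\Loc\land\h(\zeta),\qquad\Tr(\f)\de\Ax\to\h(f\f).
\]
\end{defn}

Since $\Loc$ and $\zeta$ are fixed formulas, $\Tr$ is recursive.

\begin{proof}[Proof of Theorem~\ref{main-t}]
We have $Z\models\zeta$ and $Z\models\f\lr f\f$. So (ii) follows from
(\ref{meaning}).

Factoring a weak structure that satisfies $\zeta$ by its relation $=$
preserves the truth of all sentences. The quotient is an ordinary model of
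$\pi$, hence of $Z$, and each $\f$ is equivalent to $f\f$ in it. Thus
Lemma~\ref{h-l}(i), applied to $\zeta,f\f_1,\dots,f\f_m$ and $f\f$, gives, for
$m\ge0$,
\begin{equation}\label{local}
Z+\{\f_1,\dots,\f_m\}\models\f\quad\text{implies}\quad
\vc\Tr\f_1\land\dots\land\Tr\f_m\to\Tr\f .
\end{equation}
This yields the first two formulas in (iii). The third follows from
Lemma~\ref{h-l}(ii), applied to $\zeta$, $f\f$ and $f(\lnot\f)$.

In (i), the direction from left to right follows from (\ref{local}) and
compactness. Conversely, assume $\Tr(T)\vdash_L\Tr(\f)$. Take a model of $Z+T$
and define $P$ in it by $\Delta$. By (ii), the members of $\Tr(T)$ hold under
all evaluations. So do the members of $L$, and the two rules preserve this
property. Hence $\Tr(\f)$ holds, and so does $\f$, by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp-t}]
We first interpret pure logic faithfully in $Z$. Enumerate the $\LL$-sentences
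effectively as $\f_0,\f_1,\dots$. Let $\mathfrak A_m$ be the model of $\f_m$,
on a subset of $\omega$, that Henkin's construction gives when all choices are
made by fixed enumerations. If $\f_m$ is inconsistent, let $\mathfrak A_m$ be a
fixed one-element structure.

Let $\kappa_0<\kappa_1<\cdots$ be the first $\omega$ limit ordinals
$\kappa>\omega$ with $V_\kappa\models Z$. This property of $\kappa$ and the
construction of $\mathfrak A_m$ are absolute for $V_{\kappa_m}$, and exactly
$m$ ordinals in $V_{\kappa_m}$ have the property. So a single formula defines
$\mathfrak A_m$ in $V_{\kappa_m}$, for all $m$. Obtain $g(\f)$ from $\f$ by
replacing the relation symbols by their definitions in the structure so
defined, and restricting quantifiers to its domain (or to everything, if that
domain is empty).

As $g$ is an interpretation, $T\models\f$ implies $Z+g(T)\models g(\f)$. If
$T\not\models\f$, then the conjunction of any finite part of $T+\lnot\f$ is a
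consistent $\f_m$, and $V_{\kappa_m}\models Z+g(\f_m)$. By compactness,
$Z+g(T)\not\models g(\f)$.

Let $\tr(\f_m)$ be $\Tr(g\f_m)$ preceded by $2m$ negation signs. The padding
makes the range recursive. By Theorem~\ref{main-t}(i), $T\models\f$ implies
$\tr(T)\vdash_L\tr(\f)$. By soundness, this implies $\tr(T)\models\tr(\f)$. By
Theorem~\ref{main-t}(ii), the latter implies $Z+g(T)\models g(\f)$, and hence
$T\models\f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{incomp-t}]
The formula $\Ax$ holds in a model of $Z+\Delta$, so it is consistent in $L$.
By Theorem~\ref{main-t}(i),(iii),
\begin{equation}\label{sep}
Z\models\f\ \text{ implies }\vc\Tr\f,\qquad
Z\models\lnot\f\ \text{ implies }\vc\Ax\to\lnot\Tr\f .
\end{equation}
So the preimage under $\Tr$ of a recursive separating set would contradict
(\ref{insep}). Let $L,T$ be as in the last statement, and suppose that $T$
decides every $\Tr(\f)$. Then $\{\f:T\vdash_L\Tr\f\}$ and its complement are
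recursively enumerable. By (\ref{sep}), this again contradicts (\ref{insep}).
\end{proof}

\section{Free algebras}\label{free-sec}

Theorem 6.1 of \cite{AN} states that the one-generated free $\Df$ is not
atomic. We extend this to a whole interval of varieties. The passage from
inseparability to non-atomicity is N\'emeti's \cite{N85}. Let $\mathsf{RDf}_3$
be the class of representable $\Df$'s.

\begin{thm}\label{free-t}
Let $\mathsf V$ be a variety with a recursively enumerable equational theory,
and suppose $\mathsf{RDf}_3\subseteq\mathsf V\subseteq\Cl$. Then no free
algebra of $\mathsf V$ on a nonempty set of generators is atomic.
\end{thm}

\begin{proof}
Read formulas as elements of the free algebra, with $P$ one of the generators.
Theorems of $\Lc$ then equal $1$. The element $\Ax$ is nonzero, because it has
value $1$ in the set algebra of a model of $Z+\Delta$.

Suppose that $d\le\Ax$ is an atom, and let $X=\{\f:d\le\Tr\f\}$. The
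complement of $X$ is $\{\f:d\cdot\Tr\f=0\}$. Both sets are recursively
enumerable, so $X$ is recursive. By (\ref{sep}), $X$ contains the theorems of
$Z$ and no sentence refutable in $Z$. This contradicts (\ref{insep}).
\end{proof}

\begin{remark}
The equational axioms in \cite{AN} derive $c_v0=0$ from complementedness. We
can do without this equation too. In an algebra satisfying the other axioms of
$\Cl$, the element $o=c_xc_yc_z0$ is fixed by all three operators. So
$a+o=b+o$ defines a congruence, and the quotient is in $\Cl$. Hence the
complement of any theorem of $\Lc$ is below $o$. For the theorems in
(\ref{local}), (\ref{sep}) and Theorem~\ref{main-t}(iii), this complement is
also below $\Box\Loc$, which is below $-o$. So these formulas equal $1$ in the
original algebra as well.
\end{remark}

\section{There is no weakest logic}\label{weak-sec}

We begin with an observation. Suppose that $L$ formalizes set theory by means
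of $Z'$ and $t$, and that $L'\supseteq L$ is sound. Then $t(\f)\in L'$ iff
$Z'\models\f$. The theory $Z'$ is undecidable, since its finite extension
$Z'\cup Z$ is undecidable by (\ref{insep}). Thus
\begin{equation}\label{undec}
\text{no sublogic of a decidable sound logic formalizes set theory.}
\end{equation}
The decidability arguments below use standard techniques of Gabbay and
Shehtman \cite{GS}; we include them for completeness.

\begin{proof}[Proof of Theorem~\ref{weak-t}]
(i) Obtain $\psi^{(n)}$ from $\psi$ by replacing, recursively, each $\exists
v\chi$ by $\chi\lor\exists v\chi\lor\dots\lor(\exists v)^n\chi$. In a frame for
$\Lw n$, the three relations $R_v^0\cup\dots\cup R_v^n$ are preorders, and they
satisfy (\ref{half}). So $\vc\psi$ implies $\psi^{(n)}\in\Lw n$. The
replacement commutes with the Boolean connectives and does not change
first-order meaning. Therefore (\ref{local}) and Theorem~\ref{main-t}(ii),(iii)
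hold for $\Lw n$, with $\Ax^{(n)}$ and $\Tr(\f)^{(n)}$. The remaining arguments
of Section~\ref{set-sec} use only these properties.

(ii) Let $\Lw\omega$ be the least logic containing ((7$^-$)). We show that it
is decidable and equals $\bigcap_n\Lw n$.

Suppose $\psi\notin\Lw\omega$. Then $\psi$ is false at a point $w$ of a Kripke
model $W$ satisfying (\ref{half}). Let $d\ge1$ bound the quantifier depth of
$\psi$. On $W\times\{0,\dots,d\}$, let $R_v$ relate $(u,i)$ to $(u',i+1)$ when
$u\,R_v\,u'$, and evaluate $P$ by the first coordinate. This model satisfies
(\ref{half}), and $\psi$ is false at $(w,0)$. It has no path of $d+1$ steps,
so it validates ((4$_d$)). Hence $\psi\notin\Lw d$.

Now identify bisimilar points of the same level. There are at most $2$ classes
on level $d$. If there are $m$ classes on level $i+1$, there are at most
$2^{3m+1}$ on level $i$. The quotient is a bounded morphic image, so it
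satisfies (\ref{half}) and refutes $\psi$. Its size is bounded by a recursive
function of $\psi$, and decidability follows.

Let $L$ formalize set theory by means of $Z'$ and $t$. By (\ref{undec}),
$L\not\subseteq\Lw\omega$, so $L\not\subseteq\Lw n$ for some $n$. Then
$L\cap\Lw n$ is a logic properly contained in $L$. Put $Z''=Z'\cup Z$ and
\[
t'(\f)\de t(\f')\lor\Tr(\f')^{(n)},\qquad\text{where }\
\f'=\big(\textstyle\bigwedge Z''\to\f\big).
\]
Under $Z''+\Delta$, both disjuncts are equivalent to $\f$. If $Z''\models\f$,
then $\f'$ is valid, so the first disjunct is in $L$ and the second is in $\Lw
n$. Hence $t'(\f)\in L\cap\Lw n$. Thus $L\cap\Lw n$ formalizes set theory.

(iii) With the additions, we get the logic of three equivalence relations
$R_0,R_1,R_2$, where $R_0$ commutes with $R_1$ and with $R_2$. It is sound, so
by (\ref{undec}) it is enough to show that it is decidable.

Take such a model refuting $\psi$. Let $\mathrm{tp}(u)$ be the set of
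subformulas of $\psi$ true at $u$, and let
$\mathrm{cl}(u)=\{\mathrm{tp}(u'):u\,R_0\,u'\}$. Identify points that have the
same $\mathrm{tp}$ and the same $\mathrm{cl}$. Let $R_0'$ relate classes with
the same $\mathrm{cl}$. For $i=1,2$, let $R_i'$ be the transitive closure of
the image of $R_i$. These are equivalence relations. Each $R_i'$ ($i<3$)
contains the image of $R_i$, and subformulas beginning with the corresponding
quantifier are constant along it. So the truth of subformulas of $\psi$ is
preserved in the quotient.

Suppose $u\,R_i\,u'$ and $\mathrm{cl}(u')=\mathrm{cl}(u'')$, where $i=1,2$.
Some point $p$ with $u'\,R_0\,p$ is identified with $u''$. By commutativity,
$u\,R_0\,q\,R_i\,p$ for some $q$. Iterating this gives $R_i';R_0'\subseteq
R_0';R_i'$, and equality follows by symmetry. So $\psi$ is refuted in a model
of the same kind whose size is bounded by a recursive function of $\psi$.
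\end{proof}

\end{document}
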